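\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}

\DeclareMathOperator{\ab}{ab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ga}{\gamma}
\newcommand{\abr}{r_{\ab}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}

\title[Parafree graphs of groups]{Parafree graphs of groups, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaikin-Zapirain and Morales characterized the parafree groups among the fundamental groups of finite graphs of groups with cyclic edge groups. Their proof depends on universal division rings of fractions of group algebras. We give a short proof of the full characterization that needs only actions on trees and textbook properties of free groups and free pro-$p$ groups.
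\end{abstract}

\maketitle

\section{Introduction}

Following Baumslag \cite{Ba67}, we call a group $G$ \textit{parafree} if it is residually nilpotent and there is a free group $F$ with $G/\ga_kG\cong F/\ga_kF$ for all $k$, where $\ga_k$ denotes the $k$th term of the lower central series. In this paper parafree groups are also required to be finitely generated.

The classical non-free examples are built from free groups by splittings over cyclic subgroups. Jaikin-Zapirain and Morales \cite{JM} found exactly which cyclic splittings give parafree groups, and our aim is to give a simpler proof of their results. The four statements below are theirs. A \textit{proper power} is an element of the form $x^n$ with $n\ge 2$, so the identity is one. We write $\abr(G)$ for the minimal number of generators of the abelianization $G_{\ab}$.

\begin{teo}\label{amalgam}
Let $u$ and $v$ be non-trivial elements of finitely generated groups $U$ and $V$, respectively. An amalgam $W=U*_{u=v}V$ is parafree exactly when
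\begin{enumerate}
\item $U$ and $V$ are both parafree,
\item the class of $uv^{-1}$ in $(U*V)_{\ab}$ is not a proper power, and
\item $u$ is not a proper power in $U$, or $v$ is not a proper power in $V$.
\end{enumerate}
\end{teo}

For free $U$ and $V$ this goes back to Baumslag \cite{Ba68} and Azarov \cite{Az98}. HNN extensions require one more condition.

\begin{teo}\label{hnn}
Let $u$ and $v$ be non-trivial elements of a finitely generated group $U$. An HNN extension $W=\lan U,t\mid tut^{-1}=v\ran$ is parafree exactly when
\begin{enumerate}
\item $U$ is parafree,
\item the class of $uv^{-1}$ in $U_{\ab}$ is not a proper power,
\item $u$ and $v$ are not both proper powers in $U$, and
\item $u$ survives in a finite nilpotent quotient of $W$.
\end{enumerate}
\end{teo}

\begin{cor}\label{ranktwo}
If $\abr(U)=2$, then Theorem \ref{hnn} remains true when \textup{(4)} is replaced by the requirement that the classes of $u$ and $v$ span a copy of $\Z^2$ in $U_{\ab}$.
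\end{cor}

Removing one edge at a time leads to the general statement.

\begin{cor}\label{graph}
Let $W$ be the fundamental group of a graph of groups $(\mathcal G,\Gamma)$, where $\Gamma$ is finite and connected, the vertex groups are finitely generated and the edge groups are cyclic. Put $\chi(\Gamma)=|V(\Gamma)|-|E(\Gamma)|$. Then $W$ is parafree exactly when
\begin{enumerate}
\item every vertex group is parafree,
\item $W_{\ab}$ is free abelian of rank
\[\sum_{x\in V(\Gamma)}\abr(\mathcal G(x))-\sum_{e\in E(\Gamma)}\abr(\mathcal G(e))+1-\chi(\Gamma),\]
\item every non-trivial element of $W$ has cyclic centralizer, and
\item every non-trivial edge group has non-trivial image in some finite nilpotent quotient of $W$.
\end{enumerate}
\end{cor}

The substance of these results is the residual nilpotence of $W$. The proof in \cite{JM} (see also \cite{Mo21}), which is the only one we know of, fixes a prime $p$ and embeds $W$ in its pro-$p$ completion. To do so it takes the image $G$ of $W$, constructs modules that are torsion-free with respect to the universal division ring of fractions of $\F_pG$, and compares their dimensions. It relies on Hughes-freeness, and on a dimension bound and a torsion-freeness theorem from \cite{Ja}.

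None of this is needed if the prime is allowed to vary. When the edge groups are closed in the pro-$p$ topologies of the vertex groups, a rank count and a short argument with the Bass--Serre tree show that $W$ is residually-$p$. There may be no such prime: in $\lan x,y\ran*_{x^2y^3=b^6}\lan b\ran$, the subgroup $\lan b^6\ran$ is not closed in any pro-$p$ topology of $\lan b\ran$. However, a group with the lower central quotients of a free group is residually-$p$ for all $p$ as soon as it is residually-$p$ for one. In the example we can thus adjoin a square root $c$ of $x^2y^3$ using the prime $2$, conclude that the new group is also residually-$3$, and adjoin a cube root of $c$ using the prime $3$.

This change of prime was used by Chiswell, Glass and Wilson to adjoin roots to parafree groups (see \cite[Proposition 6.3]{CGW} and its application there), in an extension of work of Baumslag. The rank count is taken from \cite{JM}, and the argument on the tree is a form of a well-known criterion (compare \cite{Ba63, Hi64} and \cite[Chapter 3]{AF}). Our contribution is to show that, after a change of splitting, these elementary tools give Theorems \ref{amalgam} and \ref{hnn} in full. We prove each tool in the form we need, and assume no result of \cite{CGW}, \cite{Ja} or \cite{JM}.

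Section \ref{prelim} collects the background on parafree groups and on trees. Section \ref{splittings} treats splittings with closed edge groups. The general case is reduced to this one in Section \ref{proofs}, where the corollaries are also derived.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}
We put $\ga_\omega G=\bigcap_k\ga_kG$ and write $[g]$ for the class of $g$ in $G_{\ab}$, in additive notation. An element of a finitely generated free abelian group is \textit{primitive} if it is divisible by no prime. This is the same as not being a proper power, and the same as belonging to a basis.

The pro-$p$ completion of $G$ is $G_{\hp}$, and a subgroup is \textit{$p$-closed} if it is closed in the pro-$p$ topology of $G$. For a pro-$p$ group $\GG$, the least number of topological generators is $d(\GG)$. Thus $d(G_{\hp})=\dim_{\F_p}G_{\ab}/pG_{\ab}$ if $G$ is finitely generated. The symbol $\amalg$ stands for the free pro-$p$ product.

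Besides basic Bass--Serre theory \cite{Se}, we use the following classical facts. See \cite[Chapter 5]{MKS} and \cite{Gr57} for the first, and \cite{RZ} for the others.

\begin{enumerate}
\item[(F1)] A free group $F$ and its quotients $F/\ga_kF$ are residually-$p$ for every prime $p$. The Lie ring $\bigoplus_k\ga_kF/\ga_{k+1}F$ is free. In particular, its homogeneous components are free abelian, and any two commuting elements are linearly dependent.
\item[(F2)] Closed subgroups of a free pro-$p$ group of finite rank are free pro-$p$, and every element outside its Frattini subgroup belongs to a basis.
\item[(F3)] If $\FF$ is a free pro-$p$ group and $\GG$ is a pro-$p$ group with $d(\GG)\le d(\FF)<\infty$, then every continuous epimorphism $\GG\to\FF$ is an isomorphism. This is the Hopf property of $\FF$.
\item[(F4)] We have $(U*V)_{\hp}=U_{\hp}\amalg V_{\hp}$. For finitely generated pro-$p$ groups $\UU$ and $\VV$, the abstract free product $\UU*\VV$ embeds in $\UU\amalg\VV$. If both are free pro-$p$, then $\UU\amalg\VV$ is free pro-$p$ of rank $d(\UU)+d(\VV)$.
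\end{enumerate}

\subsection{Parafree groups}
Call a finitely generated group \textit{weakly parafree} if it has the lower central quotients of a free group. The next proposition is well known. Its second assertion is what lets us change the prime.

\begin{pro}\label{primes}
A finitely generated group $G$ is weakly parafree if and only if $G_{\hp}$ is free pro-$p$ for all primes $p$. In that case the kernel of $G\to G_{\hp}$ is $\ga_\omega G$ for every $p$. In particular, parafree groups are torsion-free and residually-$p$ for all $p$.
\end{pro}

\begin{proof}
Either condition implies that $G_{\ab}$ is free abelian. Choose a free group $F$ and a homomorphism $f\colon F\to G$ inducing an isomorphism of abelianizations. The induced maps $f_k\colon F/\ga_kF\to G/\ga_kG$ and $f_{\hp}\colon F_{\hp}\to G_{\hp}$ are onto.

If $G$ is weakly parafree, each $f_k$ is bijective, because finitely generated nilpotent groups are Hopfian. Since finite $p$-groups are nilpotent, $f_{\hp}$ is bijective too. Conversely, if $G_{\hp}$ is free, then $f_{\hp}$ is bijective by (F3). Hence every epimorphism from $F/\ga_kF$ to a finite $p$-group factors through $f_k$, and $f_k$ is injective by (F1).

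In this situation each $G/\ga_kG$ is torsion-free and residually-$p$ by (F1), which gives the remaining assertions.
\end{proof}

\begin{pro}\label{centralizer}
Let $G$ be parafree.
\begin{enumerate}
\item If $1\ne g\in G$, then $C_G(g)$ is infinite cyclic. Hence $g=b^n$, where $n\ge1$ and $b$ is not a proper power.
\item If $b\in G$ is not a proper power, then $\lan b\ran$ and $\lan b^p\ran$ are $p$-closed, for every prime $p$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) is due to Baumslag \cite{Ba69}; we follow \cite[Lemma 2.1]{IIKM}. Let $g\in\ga_kG\setminus\ga_{k+1}G$, and let $h\in\ga_lG\setminus\ga_{l+1}G$ commute with $g$. The map $f$ above identifies $\bigoplus_i\ga_iG/\ga_{i+1}G$ with a free Lie ring. The classes of $g$ and $h$ commute in this ring, so they are linearly dependent, and in particular $l=k$. Therefore $C_G(g)$ embeds in a rank one subgroup of the free abelian group $\ga_kG/\ga_{k+1}G$, and it is cyclic. Any root of a generator of $C_G(g)$ lies in $C_G(g)$, so a generator is not a proper power.

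For (2), note that $\lan b\ran=C_G(b)$ by (1). Centralizers are closed, since the pro-$p$ topology of $G$ is Hausdorff. So the closure of $\lan b^p\ran$ is either $\lan b^p\ran$ or $\lan b\ran$. A finite $p$-quotient in which $b$ survives separates $b$ from $\lan b^p\ran$, which rules out the second option.
\end{proof}

\subsection{Groups acting on trees}
Edges of trees are oriented, $\bar e$ is the reverse of $e$, and $W_x$ and $W_e$ denote stabilizers.

\begin{lem}\label{tree}
Let $W$ act without inversions on a tree $T$, and give each vertex stabilizer the topology induced by the pro-$p$ topology of $W$. Suppose that $\{1\}$ and $W_e$ are closed in $W_x$ for every vertex $x$ and every edge $e$ starting at $x$. Then $W$ is residually-$p$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of normal subgroups of $p$-power index in $W$. It is closed under finite intersections. Given $g\ne1$, we need a member of $\mathcal N$ that avoids $g$. Fix a vertex $x$. If $gx=x$, the hypothesis provides one. Otherwise let $e_1,\dots,e_k$ be the geodesic from $x$ to $gx$.

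Two distinct edges $e,e'$ starting at a vertex $y$ lie in distinct $N$-orbits for some $N\in\mathcal N$. This is clear if $e'\notin We$. If $e'=he$, then $h\in W_y\setminus W_e$, and we take $N$ with $h\notin NW_e$. Applying this to the pairs $\bar e_i,e_{i+1}$ and intersecting, we find $N\in\mathcal N$ such that the geodesic projects to a path without backtracking in the graph $N\backslash T$.

We may assume that $g\in N$. Projecting a path from $x$ to $hx$, for $h\in N$, defines a homomorphism from $N$ to the free group $\pi_1(N\backslash T,Nx)$. It sends $g$ to a non-empty reduced loop, hence to a non-trivial element. By (F1), $g$ lies outside some normal subgroup $M$ of $p$-power index in $N$. The intersection of the finitely many $W$-conjugates of $M$ belongs to $\mathcal N$ and avoids $g$.
\end{proof}

\begin{cor}\label{freeproduct}
A free product $U*V$ is parafree if and only if $U$ and $V$ are.
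\end{cor}

\begin{proof}
The factors are retracts, so in both directions all three groups are finitely generated. By (F2) and (F4), $(U*V)_{\hp}$ is free if and only if $U_{\hp}$ and $V_{\hp}$ are. By Lemma \ref{tree} and the two retractions, $U*V$ is residually-$p$ if and only if $U$ and $V$ are. Now use Proposition \ref{primes}.
\end{proof}

\section{Splittings with $p$-closed edge groups}\label{splittings}

We treat amalgams and HNN extensions together. A \textit{cyclic splitting} of $W$ is a decomposition of one of the following two types, with $U,V$ finitely generated and $u,v\ne1$.
\begin{enumerate}
\item[(A)] $W=U*_{u=v}V$. The vertex groups are $U\ni u$ and $V\ni v$, and we put $r=uv^{-1}$.
\item[(H)] $W=\lan U,t\mid tut^{-1}=v\ran$. The vertex group is $U\ni u,v$, and we put $V=\lan t\ran\cong\Z$ and $r=tut^{-1}v^{-1}$.
\end{enumerate}
In both cases $U$ and $V$ are subgroups of $W=(U*V)/\lan\lan r\ran\ran$, and $[r]=[u]-[v]$ in $(U*V)_{\ab}=U_{\ab}\oplus V_{\ab}$. Conditions (1) and (2) of either theorem amount to
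\begin{equation}\label{star}
\text{$U$ and $V$ are parafree, and $[r]$ is primitive.}\tag{$*$}
\end{equation}

\begin{lem}\label{weak}
If \eqref{star} holds, then $W$ is weakly parafree.
\end{lem}

\begin{proof}
For each $p$, the element $r$ lies outside the Frattini subgroup of the free pro-$p$ group $U_{\hp}\amalg V_{\hp}$, so it belongs to a basis. The quotient $W_{\hp}$ by its closed normal closure is therefore free, and Proposition \ref{primes} applies.
\end{proof}

Next comes the rank count of \cite[Section 4]{JM}, stated so that it serves for both directions of both theorems.

\begin{lem}\label{rank}
Suppose that $W$ is weakly parafree and $u\notin\ga_\omega W$. Then for every prime $p$ the maps $U_{\hp}\to W_{\hp}$ and $V_{\hp}\to W_{\hp}$ are injective, and $[r]$ is not divisible by $p$.
\end{lem}

\begin{proof}
The images $\UU$ and $\VV$ of these maps are free pro-$p$ by (F2). By Proposition \ref{primes}, $u$ and $v$ are non-trivial in $W_{\hp}$. In case (H) so is $t$, as its exponent sum modulo $p$ shows. Hence the image of $r$ in $\UU*\VV\le\UU\amalg\VV$ is non-trivial, and the natural epimorphism $\UU\amalg\VV\to W_{\hp}$ is not injective. By (F3), this gives the first inequality in
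\[d(W_{\hp})+1\le d(\UU)+d(\VV)\le d(U_{\hp})+d(V_{\hp})\le d(W_{\hp})+1.\]
The last one holds because $W_{\ab}=(U_{\ab}\oplus V_{\ab})/\Z[r]$, and it is strict if $p$ divides $[r]$. All three must be equalities. So $p$ does not divide $[r]$, and $U_{\hp}\to\UU$ and $V_{\hp}\to\VV$ are isomorphisms by (F3).
\end{proof}

The following criterion asks for only one suitable prime.

\begin{pro}\label{criterion}
Let $W$ be a weakly parafree group with a cyclic splitting whose vertex groups are parafree, and assume that $u\notin\ga_\omega W$. If there is a prime $p$ such that $\lan u\ran$ and $\lan v\ran$ are $p$-closed in their vertex groups, then $W$ is parafree.
\end{pro}

\begin{proof}
By Lemma \ref{rank} and compactness, the pro-$p$ completion of each vertex group maps homeomorphically onto its image in $W_{\hp}$. So the pro-$p$ topology of $W$ induces on each vertex group its own pro-$p$ topology. In this topology the trivial subgroup is closed by Proposition \ref{primes}, and the conjugates of the incident edge groups are closed by assumption. Lemma \ref{tree}, applied to the Bass--Serre tree, shows that $W$ is residually-$p$, and hence residually nilpotent.
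\end{proof}

The rank count also yields most of the necessary conditions.

\begin{lem}\label{necessary}
Consider a cyclic splitting of $W$.
\begin{enumerate}
\item If $W$ is parafree, then \eqref{star} holds.
\item If $C_W(u)$ is infinite cyclic, then $u$ and $v$ are not both proper powers in their vertex groups.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subgroups $U$ and $V$ are residually nilpotent, and their pro-$p$ completions are free by Lemma \ref{rank} and (F2). So they are parafree. By Lemma \ref{rank} again, no prime divides $[r]$.

(2) Suppose that $u=a^m$ and $v=b^n$ in the vertex groups, with $m,n\ge2$. Since $u$ and $v$ have infinite order, $a\notin\lan u\ran$ and $b\notin\lan v\ran$. Put $b'=b$ in case (A) and $b'=t^{-1}bt$ in case (H). Both $a$ and $b'$ centralize $u$. Their commutator is a reduced word for the splitting, so it is non-trivial, a contradiction.
\end{proof}

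To reach a splitting with $p$-closed edge groups, we will enlarge $U$ by a root of $u$.

\begin{lem}\label{roots}
Let $U$ be torsion-free and suppose that $u\in U$ is not a proper power. For $n\ge1$ put
\[U_n=U*_{u=c^n}\lan c\ran,\]
where $\lan c\ran$ is infinite cyclic.
\begin{enumerate}
\item The element $c$ is not a proper power in $U_n$.
\item If $b\in U$ is not a proper power in $U$ and is not conjugate in $U$ to a power of $u$, then $b$ is not a proper power in $U_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$ we have $U_1=U$ and $c=u$, so let $n\ge2$. In the Bass--Serre tree of $U_n$, the element $c$ fixes the vertex with stabilizer $\lan c\ran$ and no edge at that vertex. So it fixes no other vertex. A root of $c$ commutes with $c$, hence fixes this vertex and lies in $\lan c\ran$. This proves (1). Likewise, $b$ fixes the vertex with stabilizer $U$ and no edge at it, so all roots of $b$ lie in $U$.
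\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Amalgamated products}

\begin{proof}[Proof of Theorem \ref{amalgam}]
Necessity follows from Lemma \ref{necessary} and Proposition \ref{centralizer}(1). Now assume (1)--(3). Then $W$ is weakly parafree by Lemma \ref{weak}.

\begin{claim}\label{survive}
We have $u\notin\ga_\omega W$.
\end{claim}

\begin{proof}
Take any prime $p$. By (2), one of $[u]\in U_{\ab}$ and $[v]\in V_{\ab}$ is not divisible by $p$. The claim is symmetric, so suppose it is $[u]$. Then $u$ belongs to a basis of $U_{\hp}$, and some homomorphism $U_{\hp}\to V_{\hp}$ sends $u$ to $v$. Together with the embedding $V\to V_{\hp}$, it defines a homomorphism $W\to V_{\hp}$ that does not kill $u$. The target is residually nilpotent, and the claim follows.
\end{proof}

By (3) and symmetry we may assume that $u$ is not a proper power in $U$. Write $v=b^n$, where $n\ge1$ and $b$ is not a proper power in $V$. We prove that $W$ is parafree by induction on $n$, for all such amalgams at once.

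If $n=1$, then $\lan u\ran$ and $\lan v\ran$ are $p$-closed for every $p$ by Proposition \ref{centralizer}(2), and Proposition \ref{criterion} applies.

If $n>1$, write $n=mp$ with $p$ prime, and consider $U_m=U*_{u=c^m}\lan c\ran$. A prime dividing $[u]-m[c]$ in $U_{\ab}\oplus\Z[c]$ would divide both $[u]$ and $m$, and therefore also $[u]-n[b]=[r]$. So $[u]-m[c]$ is primitive. Since $m<n$, the group $U_m$ is parafree by induction. Moreover,
\[W\cong U_m*_{c=b^p}V,\]
as one sees by eliminating the generator $c$ on the right. By Lemma \ref{roots}(1) and Proposition \ref{centralizer}(2), $\lan c\ran$ is $p$-closed in $U_m$ and $\lan b^p\ran$ is $p$-closed in $V$. Finally, $c\notin\ga_\omega W$ by Claim \ref{survive}, because $c^m=u$. Proposition \ref{criterion}, applied to this new splitting, shows that $W$ is parafree.
\end{proof}

\subsection{HNN extensions}

\begin{proof}[Proof of Theorem \ref{hnn}]
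If $W$ is parafree, then Lemma \ref{necessary} and Proposition \ref{centralizer}(1) give (1)--(3), and Proposition \ref{primes} gives (4).

Now assume (1)--(4). Then $W$ is weakly parafree by Lemma \ref{weak}, and $u\notin\ga_\omega W$. The hypotheses are unchanged if we interchange $u$ and $v$ and invert $t$, so we may assume that $u$ is not a proper power in $U$. Write $v=b^n$, where $n\ge1$ and $b$ is not a proper power in $U$. If $n=1$, we conclude by Propositions \ref{centralizer}(2) and \ref{criterion}. Let $n\ge2$.

\begin{claim}\label{notconj}
The element $b$ is not conjugate in $U$ to a power of $u$.
\end{claim}

\begin{proof}
Otherwise $v$ is conjugate in $U$ to some $u^j$ with $|j|\ge2$. Since $[u]-[v]=(1-j)[u]$ is primitive, $j=2$. Hence $sus^{-1}=u^2$ for some $s\in W$. Then $u=sus^{-1}u^{-1}$, which by induction puts $u$ in every $\ga_kW$. This contradicts (4).
\end{proof}

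Consider $U_n=U*_{u=c^n}\lan c\ran$. No prime divides both $[u]$ and $n$, because $[u]-n[b]$ is primitive. So $[u]-n[c]$ is primitive in $U_{\ab}\oplus\Z[c]$, and $U_n$ is parafree by Theorem \ref{amalgam}. Moreover,
\[W\cong\lan U_n,t\mid tct^{-1}=b\ran,\]
again by eliminating $c$. By Lemma \ref{roots} and Claim \ref{notconj}, neither $c$ nor $b$ is a proper power in $U_n$. Thus $\lan c\ran$ and $\lan b\ran$ are $p$-closed in $U_n$ for every $p$. Also $c\notin\ga_\omega W$, because $c^n=u$. Proposition \ref{criterion}, applied to this new splitting, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranktwo}]
We assume (1)--(3) and compare the two versions of (4). By Lemma \ref{weak} and Proposition \ref{primes}, the original version says that $u\notin\ga_\omega W$. Put
\[Q=U/\lan\lan uv^{-1}\ran\ran=W/\lan\lan t\ran\ran.\]
Since $[u]-[v]$ is primitive in $U_{\ab}\cong\Z^2$, we have $Q_{\ab}\cong\Z$, and $u$ survives in $Q_{\ab}$ if and only if $[u]$ and $[v]$ are linearly independent. So if they are independent, then $u\notin\ga_\omega W$.

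Suppose that they are dependent. Every nilpotent quotient of $Q$ has cyclic abelianization, so it is cyclic and kills $u$. We conclude by induction, as in \cite{JM}. If $u\in\ga_kW$, then $uv^{-1}=utu^{-1}t^{-1}\in\ga_{k+1}W$. Hence $U\to W/\ga_{k+1}W$ factors through $Q$, and $u\in\ga_{k+1}W$. Therefore $u\in\ga_\omega W$.
\end{proof}

\subsection{Finite graphs of groups}

\begin{proof}[Proof of Corollary \ref{graph}]
In both directions the vertex groups are torsion-free, so each edge group is trivial or infinite cyclic. Let $E^*$ be the set of edges with non-trivial group. For $e\in E^*$, let $u_e$ and $v_e$ be the two images of a generator of $\mathcal G(e)$ in the adjacent vertex groups, and put
\[\rho_e=[u_e]-[v_e]\in A=\bigoplus_{x\in V(\Gamma)}\mathcal G(x)_{\ab}.\]
The usual presentation of $W$ gives $W_{\ab}\cong A/\lan\rho_e:e\in E^*\ran\oplus\Z^{1-\chi(\Gamma)}$. So, when (1) holds, (2) is equivalent to
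\begin{enumerate}
\item[(2$'$)] the family $(\rho_e)_{e\in E^*}$ extends to a basis of the free abelian group $A$.
\end{enumerate}

We use induction on the number of edges. If there are none, the statement follows from Proposition \ref{centralizer}(1). Otherwise remove an edge $e$. If two components remain, let $U$ and $V$ be their fundamental groups. If one remains, let $U$ be its fundamental group and put $V=\lan t\ran\cong\Z$. For $e\notin E^*$ we have $W=U*V$. For $e\in E^*$ we get a cyclic splitting of $W$, in which $[r]$ is the image of $\rho_e$ in the direct summand $A/\lan\rho_f:f\in E^*\setminus\{e\}\ran$ of $(U*V)_{\ab}$. Consequently, under (1), condition (2$'$) holds for $\Gamma$ if and only if it holds for each component of $\Gamma\setminus\{e\}$ and, in case $e\in E^*$, the class $[r]$ is primitive.

Suppose that $W$ is parafree. Propositions \ref{centralizer} and \ref{primes} give (3) and (4). By Corollary \ref{freeproduct} or Lemma \ref{necessary}(1), $U$ and $V$ are parafree, and $[r]$ is primitive if $e\in E^*$. By induction the components satisfy (1) and (2$'$), and hence so does $\Gamma$.

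Conversely, assume (1)--(4). The components inherit (1) and (2$'$). They also inherit (3) and (4), since their fundamental groups are subgroups of $W$. By induction, $U$ and $V$ are parafree. If $e\notin E^*$, we apply Corollary \ref{freeproduct}. If $e\in E^*$, then \eqref{star} holds, and Lemma \ref{necessary}(2) gives condition (3) of Theorem \ref{amalgam} or Theorem \ref{hnn}. In the HNN case, condition (4) of the theorem is our hypothesis (4) for the edge $e$. So $W$ is parafree.
\end{proof}

\end{document}
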